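\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{Ill-posedness of the degenerate Airy equation by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrose, Simpson, Wright and Yang proved that the degenerate Airy equation $u_t=2uu_{xxx}$ is ill-posed in $H^2(\R)$. Their proof uses a self-similar solution, obtained by shooting for a singular third order ODE. We give a proof that needs only calculus: the equation has the explicit solution $x(1-|x|)_+^2/(12(T-t))$, and rescalings of it start arbitrarily small in $H^2$ and are arbitrarily large at any prescribed time. The same solutions give norm inflation in $H^s$ for every $s<5/2$. As an independent supplement, we give a short construction of the original self-similar solution.
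\end{abstract}

\maketitle

\section{Introduction}

The local theory of quasilinear equations of KdV type, as developed by Craig, Kappeler \& Strauss \cite{CKS}, requires the coefficient of $u_{xxx}$ to stay away from zero. This requirement fails for the compacton equations of Rosenau \& Hyman \cite{RH}, such as the $K(2,2)$ equation $u_t=(u^2)_{xxx}+(u^2)_x$, in which the dispersion vanishes together with the solution. Keeping only the term of highest order in $K(2,2)$ gives the degenerate Airy equation
\begin{equation}\label{DDE}
u_t=2uu_{xxx},\qquad x\in\R .
\end{equation}

Ambrose, Simpson, Wright \& Yang \cite{ASWY} studied $K(2,2)$ numerically and \eqref{DDE} rigorously. Their main theorem states that solutions of \eqref{DDE} do not depend smoothly on data in $H^2$. Their proof gives more: there are solutions which are arbitrarily small in $H^2$ at $t=0$ and arbitrarily large at $t=1$. These are rescalings of a solution $A(x/(1-t)^{1/3})$. Nearly all the work lies in showing that a compactly supported profile $A$ exists, which takes eight lemmas.

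Later work has treated other classes of data. Ambrose \& Wright \cite{AW} prove well-posedness of related equations for uniformly positive data, and Germain, Harrop-Griffiths \& Marzuola \cite{GHM} solve a Hamiltonian degenerate KdV equation for data which vanish fast enough at the edge of their support. Jeong \& Oh \cite{JO} use degenerating wave packets to prove strong ill-posedness, including nonexistence, for a family containing both \eqref{DDE} and $K(2,2)$. Their theorems concern high regularity and, as they point out, do not reach $H^2$. We know of no proof of the $H^2$ result other than the one in \cite{ASWY}.

In this article we prove that result, in its norm inflation form, from an explicit solution. The third derivative of a cubic polynomial is constant, so \eqref{DDE} merely multiplies a cubic by a function of time, and this function can blow up. To obtain compact support we join two cubics to each other and to zero, in a $C^1$ fashion, at points where they vanish. The junctions put point masses into $u_{xxx}$, but the factor $u$ in \eqref{DDE} annihilates them.

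\begin{remark}
The ingredients have precedents. Solutions with values in a space of polynomials belong to the method of invariant subspaces \cite{GS}, and separable blow-up solutions with fixed compact support are classical for quasilinear heat equations \cite{SGKM}. Closest to our construction is the work of Galaktionov \& Pohozaev \cite[\S4]{GP}, who find cubic similarity profiles for $u_t=(uu_x)_{xx}$ and join cubic arcs at their zeros. The slope changes sign at their junctions, so the resulting profile is not in $H^2$. Extending a profile oddly across a simple zero, and deducing ill-posedness from one blow-up solution by scaling, are both taken from \cite{ASWY}.
\end{remark}

Section \ref{SS} derives ill-posedness from the existence of a separable solution, and Section \ref{Construct} writes that solution down. These two short sections are the whole proof. Section \ref{Bounded}, which is independent of them, gives a short construction of the profile $A$ of \cite{ASWY}.

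\section{Separable solutions imply ill-posedness for \eqref{DDE}}\label{SS}

For $f\in H^2=H^2(\R)$ we have $f'''\in H^{-1}$, so the product $ff'''$ is a well-defined distribution:
\begin{equation}\label{product}
\langle ff''',\phi\rangle=-\int_\R f''\,(f\phi)'\,dx,\qquad \phi\in C_c^\infty(\R).
\end{equation}
By a \emph{solution} of \eqref{DDE} on $[0,t_0]$ we mean a function $u\in C([0,t_0];H^2)\cap C^1(\R\times[0,t_0])$ such that, at each time, the distribution $2uu_{xxx}$ equals the continuous function $u_t$. Both sides of \eqref{DDE} are then continuous and agree at every point, so $u$ is a classical solution in the sense used in \cite{ASWY}.

We look for a solution of the form $u(x,t)=P(x)/(T-t)$. Equation \eqref{DDE} becomes
\begin{equation}\label{ODE}
2PP'''=P.
\end{equation}

\begin{proposition}\label{profile}
There is a nonzero, compactly supported $P\in H^2\cap C^1(\R)$ which satisfies \eqref{ODE} in the sense of distributions on $\R$.
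\end{proposition}

The formula for $P$ and its verification are in the next section. We first deduce the main result, which contains \cite[Theorem 1]{ASWY}.

\begin{theorem}\label{main}
For every $t_0>0$ and $\ep>0$ there is a compactly supported solution $u$ of \eqref{DDE} on $[0,t_0]$ such that
\[
\|u(\cdot,0)\|_{H^2}<\ep,\qquad \|u(\cdot,t_0)\|_{H^2}>1/\ep,
\]
and $|u|+|u_x|<\ep$ on $\R\times[0,t_0]$. In particular, solutions of \eqref{DDE} do not depend continuously, and hence do not depend smoothly, on their initial data in $H^2$.
\end{theorem}

\begin{proof}
For $0<\lambda\le1$ and $T>t_0$ put
\begin{equation}\label{family}
u(x,t):=\frac{\lambda^3}{T-t}\,P\Big(\frac x\lambda\Big).
\end{equation}
This is a solution on $[0,t_0]$, because
\[
u_t-2uu_{xxx}=\frac{\lambda^3}{(T-t)^2}\,(P-2PP''')\Big(\frac x\lambda\Big)=0 .
\]
For $k=0,1,2$ we have $\|\partial_x^ku\|_{L^2}=\lambda^{7/2-k}\|P^{(k)}\|_{L^2}/(T-t)$. Hence, with constants $c,C>0$ depending only on $P$,
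\[
\frac{c\lambda^{3/2}}{T-t}\le\|u(\cdot,t)\|_{H^2}\le\frac{C\lambda^{3/2}}{T-t},
\qquad\text{and also}\qquad |u|+|u_x|\le\frac{C\lambda^2}{T-t}.
\]
Choose $T=t_0+\lambda^{7/4}$. Then
\[
\|u(\cdot,0)\|_{H^2}\le \frac{C\lambda^{3/2}}{t_0},\qquad
\|u(\cdot,t_0)\|_{H^2}\ge c\lambda^{-1/4},\qquad
|u|+|u_x|\le C\lambda^{1/4},
\]
and it suffices to take $\lambda$ small. Since $0$ is also a solution, continuous dependence fails at the zero datum.
\end{proof}

\section{Construction of the separable solution}\label{Construct}

Where $P\neq0$, equation \eqref{ODE} says that $P'''=1/2$. A cubic cannot have two double roots, so a single arc cannot meet the axis tangentially at both ends. Two arcs can.

\begin{proof}[Proof of Proposition \ref{profile}]
Let
\begin{equation}\label{P}
P(x):=\begin{cases}\frac1{12}\,x(1-|x|)^2&\text{if }|x|\le1,\\[2pt] 0&\text{otherwise.}\end{cases}
\end{equation}
On $(-1,1)$ we have $12P'=(1-|x|)(1-3|x|)$. Both $P$ and $P'$ vanish at $\pm1$, so $P$ is $C^1$ and $P'$ is Lipschitz on $\R$. Thus $P\in H^2$.

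On each of the intervals $J=(-1,0)$ and $J=(0,1)$, the function $P$ is a cubic with $P'''=1/2$, and it vanishes at both endpoints. For $\phi\in C_c^\infty(\R)$, integration by parts therefore produces no boundary terms:
\[
-\int_JP''\,(P\phi)'\,dx=\int_JP'''P\phi\,dx=\frac12\int_JP\phi\,dx .
\]
Adding the two identities and recalling \eqref{product} gives \eqref{ODE}.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{remark}
The solutions \eqref{family} are more regular than those of \cite{ASWY}. In both cases $u_{xx}$ jumps at $x=0$. At the edge of the support $u_{xx}$ diverges logarithmically there, whereas here it is bounded. In addition, \eqref{family} is a smooth function of $t<T$ with values in $H^2$.
\end{remark}

\begin{remark}
Norm inflation holds in $H^s$ for every $s<5/2$. Indeed $P'''$ is a finite measure, so $|\widehat P(\xi)|\le C(1+|\xi|)^{-3}$ and $P\in H^s$. For $\lambda\le1$ we have $\|\lambda^3P(\cdot/\lambda)\|_{H^s}\le\lambda^{7/2-\sigma}\|P\|_{H^\sigma}$, where $\sigma=\max(s,0)$. So we may fix $\lambda$ such that the datum of \eqref{family} is small in $H^s$ for all $T>t_0$. The norm at time $t_0$ then tends to infinity as $T\downarrow t_0$. This range includes $L^2$, in which the solutions of \cite{ASWY} decay.
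\end{remark}

\section{Construction of the bounded self-similar solution}\label{Bounded}

Nothing in this section is needed for Theorem \ref{main}. The solution $A(x/(1-t)^{1/3})$ of \cite{ASWY} has an interest of its own, because its gradient blows up while its amplitude stays fixed. Its profile is obtained from the function below by odd reflection and extension by zero.

\begin{proposition}[{\cite[Proposition 1]{ASWY}}]\label{old}
There are $\tau_*>0$ and $A\in C^3([0,\tau_*))$ such that:
\begin{enumerate}[{\rm (i)}]
\item $6AA'''=\tau A'$ on $[0,\tau_*)$;
\item $A(0)=0$, $A'(0)=-1$ and $A''(0)>0$;
\item on $(0,\tau_*)$, $A$ is negative and has exactly one critical point, a minimum;
\item $A$ and $A'$ tend to $0$ as $\tau\uparrow\tau_*$;
\item $|A''(\tau)|/|\log(\tau_*-\tau)|$ lies between two positive constants for $\tau$ near $\tau_*$.
\end{enumerate}
\end{proposition}

Writing $A(\tau)=-\sqrt6\,B(y)$ with $y=\tau/\sqrt6$, we are led to
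\begin{equation}\label{IVP}
BB'''=-yB',\qquad B(0)=0,\quad B'(0)=1,\quad B''(0)=-\mu .
\end{equation}
We keep from \cite{ASWY} the idea of shooting in $\mu$, and the identity \eqref{first} below. The energy estimates and case analysis of that paper are replaced by the concavity of $\sqrt B$.

\subsection{Local solvability of \eqref{IVP}}
Put $p=B'$ and $\bar p(y)=\int_0^1p(\theta y)\,d\theta$, so that $B=y\bar p$. Then \eqref{IVP} reads
\[
p(y)=1-\mu y-\int_0^y(y-s)\,\frac{p(s)}{\bar p(s)}\,ds .
\]
On the ball $\|p-1\|_\infty\le1/2$ of $C([0,\delta])$, the map $p\mapsto p/\bar p$ is bounded by $3$ and has Lipschitz constant at most $8$. So for small $\delta$, locally uniformly in $\mu$, the right side is a contraction of this ball. Its fixed point lies in $C^2([0,\delta])$ and depends continuously on $\mu$ in that space. Beyond $\delta$ the ODE is regular as long as $B>0$. We obtain a maximal solution $B\in C^3([0,L))$, positive on $(0,L)$, where $L=L(\mu)\le\infty$. On each compact subinterval of $[0,L)$, the solutions for nearby $\mu$ exist and depend continuously on $\mu$ in $C^2$.

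\subsection{Concavity}
Let $m(y):=\frac12-\int_0^yB$ and $v:=\sqrt B$. One integration of \eqref{IVP} gives
\begin{equation}\label{first}
BB''-\tfrac12(B')^2=-yB-m .
\end{equation}
The left side equals $2v^3v''$, and so
\begin{equation}\label{concave}
-2vv''=y+m/B .
\end{equation}
The function $m$ is strictly decreasing. Let $(0,\ell)$, with $\ell\le L$, be the interval on which it is positive. By \eqref{concave}, $v$ is strictly concave there. Moreover $\ell<\infty$, since a positive concave function on $(0,\infty)$ is nondecreasing and so is not square integrable. Define
\[
S:=\{\mu\in\R:\ \ell<L\}=\{\mu\in\R:\ m(y)<0\text{ for some }y<L\}.
\]
By continuous dependence, $S$ is open.

If $\mu\in S$, then $m(\ell)=0$. If $\mu\notin S$, then $v\to0$ as $y\uparrow\ell$. Indeed, $v$ has a finite limit by concavity. Were the limit positive, \eqref{concave} would bound $v''$, and hence $B'$ and $B''$, near $\ell$, and the solution would continue past $\ell=L$.

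\begin{lemma}\label{Slemma}
The set $S$ contains $0$ and is bounded above by $2$.
\end{lemma}

\begin{proof}
Let $\mu=0$. Concavity and $v(0)=0$ give $yv'\le v$ on $(0,\ell)$. Thus $B'''=-2yv'/v\ge-2$ and $B\ge y-y^3/3$ there. If $0\notin S$, then $B\to0$ at $\ell$, which forces $\ell\ge\sqrt3$. But then $\int_0^\ell B\ge3/4$, contradicting $m>0$ on $(0,\ell)$.

Now suppose that $\mu\in S$ and $\mu>2$, and let $K=\max_{[0,\ell]}v$. By concavity $B$ increases until it reaches $K^2$. Up to that point $B'''\le0$, so $B\le y-\mu y^2/2\le1/(2\mu)$. Hence $K^2<1/4$. By \eqref{concave}, $v''\le-y/(2K)$. So $v-y(\ell^2-y^2)/(12K)$ is concave on $[0,\ell]$, and it is nonnegative at both ends. Evaluating it at $\ell/2$ gives $\ell^3\le32K^2<8$. Then $\int_0^\ell B\le\ell K^2<1/2$, contradicting $m(\ell)=0$.
\end{proof}

\subsection{The limiting solution}

\begin{proof}[Proof of Proposition \ref{old}]
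Let $\mu_*=\sup S$. Since $S$ is open, Lemma \ref{Slemma} gives $0<\mu_*\le2$ and $\mu_*\notin S$.

Suppose first that $\mu\in S$, $0<y<\ell$ and $v'(y)<0$. On $[y,\ell]$ the positive function $v$ lies below its tangent line at $y$. Hence $v\le v(y)$ there, and $\ell-y\le v(y)/|v'(y)|$. As $m(y)=\int_y^\ell v^2$, we obtain
\begin{equation}\label{key}
\frac{m(y)}{B(y)}\le\frac{v(y)}{|v'(y)|}\qquad\text{whenever } m(y)>0\text{ and }v'(y)<0 .
\end{equation}
For fixed $y$, the two conditions in \eqref{key} are open in $\mu$. Letting $\mu\to\mu_*$ within $S$, we see that \eqref{key} also holds for $\mu=\mu_*$.

From now on take $\mu=\mu_*$ and $\tau_*=\sqrt6\,\ell$. The function $v$ is positive and strictly concave on $(0,\ell)$ and tends to $0$ at both ends. This proves (i)--(iii). Near $\ell$, the derivative $v'$ is negative and decreasing, so \eqref{key} shows that $m/B\to0$. By l'H\^opital's rule and \eqref{concave},
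\[
\lim_{y\uparrow\ell}\frac{(v')^2}{\log(1/v)}=\lim_{y\uparrow\ell}\,(-2vv'')=\ell .
\]
Therefore $B'=2vv'\to0$, which gives (iv), and
\[
B''=2(v')^2+2vv''\sim\ell\log(1/B)\to\infty .
\]
Since $B,B'\to0$ and $B''\to\infty$, we have $(\ell-y)^2\le B\le\ell-y$ near $\ell$. So $\log(1/B)$ lies between $|\log(\ell-y)|$ and $2|\log(\ell-y)|$, and (v) follows.
\end{proof}

\end{document}
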